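\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb H^2}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}

\title{A short proof of the endpoint Strichartz estimates\\
for magnetic wave equations on $\mathbb H^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}
We give a short proof of Ze Li's theorem that Kato smoothing implies the
endpoint Strichartz estimates for magnetic wave equations on the hyperbolic
plane. The endpoint is reached from the free $L^{q'}$--$L^q$ dispersive estimate
by Young's inequality and an estimate on a unit time interval. No dyadic or
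frequency decomposition, bilinear argument or Christ--Kiselev lemma is needed.
The proof allows any exponential weight in the smoothing hypothesis.

\section{Introduction}
Wave equations with magnetic potentials arise when the wave map equation from
$\R\times\HH$ to $\HH$ is linearized at a harmonic map. Space-time bounds for
them underlie the stability results of Li \cite{Li2} and Li, Ma, Zhao
\cite{LMZ}. The linear problem is
\begin{equation}\label{eq}
\begin{cases}
\partial_t^2u+Hu=F,\qquad H=-\Delta+W,\\
u(0)=u_0,\quad \partial_tu(0)=u_1,
\end{cases}
\end{equation}
where $u$ takes values in $\R^2$ or $\mathbb C^2$, and
\[
W=V+X,\qquad V=B-d^*A,\qquad Xu=2(A,du).
\]
Here the function $B$ takes values in the real symmetric $2\times2$ matrices,
and the one form $A$ in the real antisymmetric ones, so that $W$ is symmetric.

On flat spaces, the passage from Kato smoothing to Strichartz estimates goes
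back to Rodnianski, Schlag \cite{RS}, and was carried out for magnetic wave
equations by D'Ancona, Fanelli \cite{DF}. It relies on the Christ--Kiselev
lemma, which fails at the time exponent $2$. For magnetic Schr\"odinger
equations that endpoint was reached by D'Ancona, Fanelli, Vega, Visciglia
\cite{DFVV}, building on Ionescu, Kenig \cite{IK} and Keel, Tao \cite{KT}. For
free waves on hyperbolic spaces we refer to Tataru \cite{Ta}, Metcalfe, Taylor
\cite{MT} and Anker, Pierfelice, Vallarino \cite{AP,APV}, and for asymptotically
hyperbolic manifolds to Sire, Sogge, Wang, Zhang \cite{SSWZ} and Dai, Wang
\cite{DW}.

Write $r$ for the distance to a fixed origin and $D=(-\Delta)^{1/2}$. The
following result is \cite[Theorem 1.1]{Li}, where it is stated for
$0<\alpha<2\varrho$.

\begin{theorem}\label{main}
Let $\varrho,\alpha>0$ and
\begin{equation}\label{decay}
\mu:=\|e^{\varrho r}V\|_{L^\infty}+\|e^{\varrho r}|A|\|_{L^\infty}<\infty.
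\end{equation}
Assume that the spectrum of $H$ lies in $(c,\infty)$ for some $c>0$, and that
\begin{align}
\|H^{\frac12}f\|_{L^2}&\lesssim\|Df\|_{L^2}+\|f\|_{L^2},\label{h1}\\
\|Df\|_{L^2}&\lesssim\|H^{\frac12}f\|_{L^2}+\|f\|_{L^2},\label{h2}\\
\|e^{-\alpha r}\nabla f\|_{L^2}&\lesssim
\|e^{-\alpha r}H^{\frac12}f\|_{L^2}+\|e^{-\alpha r}f\|_{L^2},\label{h3}\\
\|e^{-\alpha r}e^{\pm it\sqrt H}f\|_{L^2_tL^2_x}&\lesssim\|f\|_{L^2}
\label{kato}
\end{align}
whenever the right sides are finite. Then for every $p\in(2,6)$ the solution of
\eqref{eq} satisfies
\begin{equation}\label{goal}
\begin{split}
&\|D^{\frac12}u\|_{L^2_tL^p_x}+\|e^{-\alpha r}\nabla u\|_{L^2_tL^2_x}
+\|\partial_tu\|_{L^\infty_tL^2_x}+\|\nabla u\|_{L^\infty_tL^2_x}\\
&\qquad\lesssim\|\nabla u_0\|_{L^2}+\|u_1\|_{L^2}+\|F\|_{L^1_tL^2_x}.
\end{split}
\end{equation}
\end{theorem}

\begin{remark}
Under \eqref{decay}, $H$ is self-adjoint on the domain of $\Delta$ by the
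Kato--Rellich theorem. The sign of $W$ in \eqref{eq} is the one used in the
hypotheses and proofs of \cite{Li}; the opening display there has the opposite
sign. Our references to \cite{Li} follow the arXiv version.
\end{remark}

The argument also gives the space-time estimate of \cite[Corollary 1.1]{Li} for
small potentials, without any resolvent bounds.

\begin{corollary}\label{small}
For each $\varrho>0$ there is $\mu_0>0$ such that \eqref{decay} with
$\mu\le\mu_0$ alone implies \eqref{goal}, for all $\alpha>0$ and $p\in(2,6)$.
\end{corollary}

As in \cite{Li}, the main step is an estimate for the free equation with a
source in a weighted $L^2_tL^2_x$ space (Proposition \ref{key}). In
\cite[Lemma 3.6]{Li} it is obtained from pointwise kernel bounds, a splitting
into high and low frequencies, the dyadic bilinear method of \cite{KT} and
several interpolations. It could also be deduced from the inhomogeneous
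estimates of \cite{AP}, taken with both time exponents equal to $2$ and with
different space exponents. That case contains the same difficulty
(cf.\ \cite[Section 6]{APV}), and we do not use it.

Our observation is that decay in time and gain of integrability in space can be
obtained one after the other. For $q$ close to $2$, the $L^{q'}$--$L^q$
dispersive bound is integrable in time and costs almost no derivatives. So
Young's inequality shows that the Cauchy data at time $\tau$, measured in an
$L^q$ Sobolev norm, are square integrable in $\tau$. We then restart the
equation at time $\tau$ and run it for one unit of time. On this scale $L^q$
data are almost as good as $L^2$ data (Lemma \ref{local}), and this gives the
$L^p$ bound.

When $\alpha<\varrho$, Theorem \ref{main} follows at once from Proposition
\ref{key}. This already includes the range $2\alpha\le\varrho$ to which the
estimates written in \cite{Li} apply, since they use the boundedness of
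$e^{2\alpha r}V$ and $e^{2\alpha r}|A|$. To cover the whole stated range, and
indeed every $\alpha$, we add a Morawetz identity (Lemma \ref{mor}).

The individual devices are known. Young's inequality with an integrable
dispersive bound is used in \cite{AP0,AP,IS}. Summing unit time Strichartz
estimates against a square integrable quantity is an idea of Smith, Sogge
\cite{SS} and Burq \cite{Bu}. Sharp estimates for waves with $L^p$ data on
hyperbolic spaces, far finer than the one we need, are due to Ionescu \cite{Io}
and Wang, Yan \cite{WY}. Morawetz multipliers in this geometry appear in
\cite{IS,LOS,DW}.

\medskip
\noindent{\bf Notation}
We put $v[t]=(v(t),\partial_tv(t))$ and
$\sigma(q)=\frac32(\frac12-\frac1q)$. Note that $\sigma(p)<\frac12$ exactly when
$p<6$. For a time interval $I$ and $\beta>0$, let
\[
N_\beta(v;I)=\|e^{-\beta r}(|v|+|\nabla v|)\|_{L^2(I;L^2)}.
\]

\section{Preliminaries}
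In polar coordinates the metric of $\HH$ is $dr^2+\sinh^2r\,d\theta^2$. Thus
$e^{-\beta r}\in L^m$ when $\beta m>1$, and H\"older's inequality gives
\begin{equation}\label{holder}
\|f\|_{L^{q'}}\lesssim\|e^{\beta r}f\|_{L^2},\quad
\|e^{-\beta r}f\|_{L^2}\lesssim\|f\|_{L^q}
\qquad\text{if }\ 0<\tfrac12-\tfrac1q<\beta.
\end{equation}

For $s\in\R$ and $1<q<\infty$, let $\cH^{s,q}$ be the Sobolev space with norm
$\|D^sf\|_{L^q}$. Cauchy data will be measured in
\[
\cE^{s,q}=\cH^{s,q}\times\cH^{s-1,q},
\]
and $\cE=\cE^{1,2}$ is the energy space. The following facts are classical, see
\cite{St}, \cite[Chapter 7]{Tr} and \cite{APV}.

\begin{lemma}\label{sob}
For $s\in\R$ and $1<q<\infty$ one has
\[
\|D^sf\|_{L^q}\sim\|(1-\Delta)^{\frac s2}f\|_{L^q},\qquad
\|Df\|_{L^q}\sim\|f\|_{L^q}+\|\nabla f\|_{L^q},
\]
and $\cH^{s,q}$ embeds in $\cH^{s',q}$ for $s'\le s$. The complex interpolation
space $[\cH^{s_0,q_0},\cH^{s_1,q_1}]_\theta$ is $\cH^{s,q}$, where
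$s=(1-\theta)s_0+\theta s_1$ and
$\frac1q=\frac{1-\theta}{q_0}+\frac\theta{q_1}$.
\end{lemma}

The only decay estimate that we quote is the free dispersive estimate of Anker
and Pierfelice.

\begin{lemma}[{\cite[Section 4]{AP}}]\label{disp}
For $2<q<\infty$,
\[
\|D^{-2\sigma(q)}e^{itD}\|_{L^{q'}\to L^q}\lesssim
\begin{cases}
|t|^{-(\frac12-\frac1q)}(1-\log|t|)^{1-\frac2q},&0<|t|\le1,\\
|t|^{-\frac32},&|t|\ge1.
\end{cases}
\]
\end{lemma}

The right side is integrable on $\R$. Hence Young's inequality gives
\begin{equation}\label{young}
\Big\|\int_0^tD^{-2\sigma(q)}e^{\pm i(t-s)D}G(s)\,ds\Big\|_{L^2_tL^q_x}
\lesssim\|G\|_{L^2_tL^{q'}_x},
\end{equation}
and likewise with $\int_\R$ in place of $\int_0^t$. The latter bound is the
$TT^*$ form of
\begin{equation}\label{hom}
\|D^{-\sigma(q)}e^{\pm itD}f\|_{L^2_tL^q_x}\lesssim\|f\|_{L^2},
\qquad 2<q<\infty.
\end{equation}

\section{Proof of Theorem 1.1}
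The hypotheses \eqref{h1}--\eqref{kato} enter only through the first lemma.

\begin{lemma}\label{hyp}
Under the assumptions of Theorem \ref{main}, a solution of \eqref{eq} with $F=0$
satisfies
\[
\sup_t\|u[t]\|_{\cE}+N_\alpha(u;\R)\lesssim\|u[0]\|_{\cE}.
\]
\end{lemma}
\begin{proof}
Write $u=\sum_\pm e^{\pm it\sqrt H}H^{-1/2}g_\pm$ with
$g_\pm=\frac12(H^{1/2}u_0\mp iu_1)$. By \eqref{h1} and the positivity of $H$,
both $g_\pm$ and $H^{-1/2}g_\pm$ have $L^2$ norm $\lesssim\|u[0]\|_\cE$. The
first term is now bounded by \eqref{h2}, and the second by \eqref{h3} and
\eqref{kato}.
\end{proof}

Next we show that on a unit time interval the free Strichartz estimate holds
for $L^q$ data, with enough room to pay for the derivatives lost in
\eqref{young}.

\begin{lemma}\label{local}
Let $2<p<6$. If $q>2$ is close enough to $2$, then every finite energy solution
of $\partial_t^2v-\Delta v=0$ satisfies
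\[
\|D^{\frac12}v\|_{L^2([0,1];L^p)}\lesssim\|v[0]\|_{\cE^{1-2\sigma(q),q}}.
\]
\end{lemma}
\begin{proof}
Consider, for free waves $v$, the inequality
\begin{equation}\label{family}
\|v\|_{L^2([0,1];L^p)}\lesssim\|v[0]\|_{\cE^{s,q}}.
\end{equation}
It holds for $(s,q)=(\sigma(p),2)$ by \eqref{hom}.

It also holds for $(s,q)=(1,p)$. Indeed, let
$h=|v(0)|+|\nabla v(0)|+|\partial_tv(0)|$, $y\in\HH$ and $0\le t\le1$. The
energy inequality in a backward light cone bounds $\nabla v(t)$ and
$\partial_tv(t)$ in $L^2(B(y,1))$ by $\|h\|_{L^2(B(y,2))}$, and integration in
time then bounds $v(t)$. By the Sobolev and H\"older inequalities on these
balls,
\[
\|v(t)\|_{L^p(B(y,1))}\lesssim\|h\|_{L^2(B(y,2))}\lesssim\|h\|_{L^p(B(y,2))},
\]
uniformly in $y$. Taking $p$-th powers and integrating in $y$, we get
$\|v(t)\|_{L^p}\lesssim\|h\|_{L^p}\lesssim\|v[0]\|_{\cE^{1,p}}$.

By interpolation (Lemma \ref{sob}), \eqref{family} holds for each $q\in(2,p)$
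with an exponent $s=s(q)$ that tends to $\sigma(p)<\frac12$ as $q\to2$. Since
$\sigma(q)\to0$, we have $s(q)+\frac12\le1-2\sigma(q)$ for $q$ close to $2$. It
remains to apply \eqref{family} to the free wave $D^{1/2}v$.
\end{proof}

We can now prove the endpoint estimate with a weighted source.

\begin{proposition}\label{key}
Let $2<p<6$ and $\beta>0$. If $\partial_t^2v-\Delta v=G$ on an interval
$I\ni0$, then, uniformly in $I$,
\[
\|D^{\frac12}v\|_{L^2(I;L^p)}\lesssim
\|v[0]\|_{\cE}+\|e^{\beta r}G\|_{L^2(I;L^2)}.
\]
\end{proposition}
\begin{proof}
Extending $G$ by zero, we may take $I=\R$. Fix $q>2$ so close to $2$ that
\eqref{holder} and Lemma \ref{local} apply. The functions
$z_\pm=\partial_tv\pm iDv$ satisfy
\[
z_\pm(t)=e^{\pm itD}z_\pm(0)+\int_0^te^{\pm i(t-s)D}G(s)\,ds.
\]
Estimating $D^{-2\sigma(q)}z_\pm$ in $L^2_tL^q_x$ by \eqref{hom} and
\eqref{young}, we find
\begin{equation}\label{global}
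\int_\R\|v[\tau]\|^2_{\cE^{1-2\sigma(q),q}}\,d\tau
\lesssim\|v[0]\|_\cE^2+\|G\|^2_{L^2_tL^{q'}_x}.
\end{equation}
On $J_\tau=[\tau,\tau+1]$, the function $v$ is the free wave with data $v[\tau]$
at time $\tau$, plus $\int_\tau^tD^{-1}\sin((t-s)D)G(s)\,ds$. Apply Lemma
\ref{local} to the first part. For the second, use Minkowski's inequality and
\eqref{hom}, recalling that $\sigma(p)<\frac12$. Since $|J_\tau|=1$, this gives
\[
\|D^{\frac12}v\|_{L^2(J_\tau;L^p)}^2\lesssim
\|v[\tau]\|^2_{\cE^{1-2\sigma(q),q}}+\|G\|^2_{L^2(J_\tau;L^2)}.
\]
Integrate over $\tau\in\R$, and use \eqref{global} and \eqref{holder}.
\end{proof}

The last lemma serves to change the weight in Lemma \ref{hyp}.

\begin{lemma}\label{mor}
Let $0<\beta\le1$. If $\partial_t^2v-\Delta v=G$ on $I=[-T,T]$, then, uniformly
in $T$,
\[
N_\beta(v;I)\lesssim K:=\sup_{t\in I}\|v[t]\|_\cE+\|e^{\beta r}G\|_{L^2(I;L^2)}.
\]
\end{lemma}
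\begin{proof}
We may assume that $K$, and hence $N:=N_\beta(v;I)$, is finite. The function
$\phi=\beta^{-1}\log\cosh\beta r$ is smooth on $\HH$, and $|\nabla\phi|\le1$.
Its Hessian has the bounded eigenvalues
\[
\phi''=\frac{\beta}{\cosh^2\beta r}\ge\beta e^{-2\beta r},\qquad
\phi'\coth r=\frac{\tanh\beta r}{\tanh r}\ge\beta.
\]
Their sum is $\Delta\phi$, whose first two radial derivatives are
$O(e^{-2\beta r})$. So $|\Delta^2\phi|\lesssim e^{-2\beta r}$. The operator
$M=\nabla\phi\cdot\nabla+\frac12\Delta\phi$ is skew-symmetric, and pairing the
equation with $Mv$ gives the Morawetz identity
\[
\int_I\!\int_{\HH}\Big(\nabla^2\phi(\nabla v,\nabla\bar v)
-\tfrac14(\Delta^2\phi)|v|^2\Big)
=\operatorname{Re}\int_I\langle G,Mv\rangle\,dt
-\operatorname{Re}\langle\partial_tv,Mv\rangle\Big|_{-T}^{T}.
\]
This is an integration by parts for smooth compactly supported $v[0]$ and $G$,
and it extends by density to $v[0]\in\cE$ and $G\in L^1(I;L^2)$. Since
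$|Mv|\lesssim|v|+|\nabla v|$, it follows that
\[
N^2\lesssim KN+K^2+\|e^{-\beta r}v\|^2_{L^2(I;L^2)}.
\]
For $q>2$ close to $2$, \eqref{holder} and Lemma \ref{sob} give
$\|e^{-\beta r}v\|_{L^2}\lesssim\|D^{1/2}v\|_{L^q}$. So the last term is
$O(K^2)$ by Proposition \ref{key}, and $N\lesssim K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $F=0$. Put $E=\|u[0]\|_\cE$, $I=[-T,T]$ and
$\beta=\min(1,\varrho/3)$. Abbreviate $N_\gamma(u;I)$ to $N_\gamma$; these
quantities are finite because $I$ is bounded. We have
$\partial_t^2u-\Delta u=-Wu$, and by \eqref{decay},
\begin{equation}\label{source}
\|e^{\beta r}Wu\|_{L^2(I;L^2)}\lesssim\mu N_{2\beta}.
\end{equation}
Thus Lemmas \ref{hyp} and \ref{mor} yield
\begin{equation}\label{absorb}
N_\beta\le C(E+\mu N_{2\beta}),
\end{equation}
with $C$ independent of $T$. Separating the regions $r\ge R$ and $r\le R$, we
also have
\[
N_{2\beta}\le e^{-\beta R}N_\beta+e^{\alpha R}N_\alpha.
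\]
Fix $R>0$ with $C\mu e^{-\beta R}\le\frac12$. Since $N_\alpha\lesssim E$ by
Lemma \ref{hyp}, we obtain $N_{2\beta}\le N_\beta\lesssim E$. Now
\eqref{source} and Proposition \ref{key} give
$\|D^{1/2}u\|_{L^2(I;L^p)}\lesssim E$, and we let $T\to\infty$. The other three
terms of \eqref{goal} are bounded by Lemma \ref{hyp}.

A source $F$ adds $\int_0^tu^s(t)\,ds$ to the solution, where $u^s$ solves the
homogeneous equation with $u^s[s]=(0,F(s))$. By Minkowski's inequality and the
case just proved, each norm on the left of \eqref{goal} of this term is
$\lesssim\int_\R\|F(s)\|_{L^2}\,ds$.
\end{proof}

\section{Proof of Corollary 1.1}
As above, we may assume $F=0$. By \eqref{decay} and Lemma \ref{sob},
$|\langle Wf,f\rangle|\lesssim\mu\|\nabla f\|_{L^2}^2$. So for small $\mu$ the
conserved energy
$\|\partial_tu\|_{L^2}^2+\|\nabla u\|_{L^2}^2+\langle Wu,u\rangle$ is comparable
to $\|u[t]\|_\cE^2$, and $\sup_t\|u[t]\|_\cE\lesssim E$ with an absolute
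constant. By \eqref{source} and Lemma \ref{mor}, inequality \eqref{absorb} then
holds with $C$ depending only on $\varrho$. If $C\mu\le\frac12$, it gives
$N_\beta\lesssim E$, and hence $\|e^{\beta r}Wu\|_{L^2_tL^2_x}\lesssim E$. The
first term of \eqref{goal} is now bounded by Proposition \ref{key}, and the
second by Lemma \ref{mor} with $\min(\alpha,\beta)$ in place of $\beta$. \qed

\begin{thebibliography}{99}
\small
\bibitem{AP0} J.-P. Anker, V. Pierfelice, Nonlinear Schr\"odinger equation on
real hyperbolic spaces, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 26 (2009),
1853--1869.

\bibitem{AP} J.-P. Anker, V. Pierfelice, Wave and Klein--Gordon equations on
hyperbolic spaces, Anal. PDE 7 (2014), 953--995.

\bibitem{APV} J.-P. Anker, V. Pierfelice, M. Vallarino, The wave equation on
hyperbolic spaces, J. Differential Equations 252 (2012), 5613--5661.

\bibitem{Bu} N. Burq, Global Strichartz estimates for nontrapping geometries:
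about an article by H. Smith and C. Sogge, Comm. Partial Differential Equations
28 (2003), 1675--1683.

\bibitem{DW} W. Dai, C. Wang, Strichartz estimates for Klein--Gordon equations
on asymptotically hyperbolic manifolds with applications, arXiv:2610.11827.

\bibitem{DF} P. D'Ancona, L. Fanelli, Strichartz and smoothing estimates for
dispersive equations with magnetic potentials, Comm. Partial Differential
Equations 33 (2008), 1082--1112.

\bibitem{DFVV} P. D'Ancona, L. Fanelli, L. Vega, N. Visciglia, Endpoint
Strichartz estimates for the magnetic Schr\"odinger equation, J. Funct. Anal.
258 (2010), 3227--3240.

\bibitem{Io} A. D. Ionescu, Fourier integral operators on noncompact symmetric
spaces of real rank one, J. Funct. Anal. 174 (2000), 274--300.

\bibitem{IK} A. D. Ionescu, C. E. Kenig, Well-posedness and local smoothing of
solutions of Schr\"odinger equations, Math. Res. Lett. 12 (2005), 193--205.

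\bibitem{IS} A. D. Ionescu, G. Staffilani, Semilinear Schr\"odinger flows on
hyperbolic spaces: scattering in $H^1$, Math. Ann. 345 (2009), 133--158.

\bibitem{KT} M. Keel, T. Tao, Endpoint Strichartz estimates, Amer. J. Math. 120
(1998), 955--980.

\bibitem{LOS} A. Lawrie, S.-J. Oh, S. Shahshahani, Profile decompositions for
wave equations on hyperbolic space with applications, arXiv:1410.5847.

\bibitem{Li} Z. Li, Endpoint Strichartz estimates for magnetic wave equations on
two dimensional hyperbolic spaces, Differential Integral Equations 32 (2019),
369--408; arXiv:1708.04143.

\bibitem{Li2} Z. Li, Asymptotic stability of large energy harmonic maps under
the wave map from 2D hyperbolic spaces to 2D hyperbolic spaces,
arXiv:1707.01362.

\bibitem{LMZ} Z. Li, X. Ma, L. Zhao, Asymptotic stability of harmonic maps
between 2D hyperbolic spaces under the wave map equation. II. Small energy case,
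Dyn. Partial Differ. Equ. 15 (2018), 283--336.

\bibitem{MT} J. Metcalfe, M. Taylor, Nonlinear waves on 3D hyperbolic space,
Trans. Amer. Math. Soc. 363 (2011), 3489--3529.

\bibitem{RS} I. Rodnianski, W. Schlag, Time decay for solutions of Schr\"odinger
equations with rough and time-dependent potentials, Invent. Math. 155 (2004),
451--513.

\bibitem{SSWZ} Y. Sire, C. D. Sogge, C. Wang, J. Zhang, Strichartz estimates and
Strauss conjecture on non-trapping asymptotically hyperbolic manifolds,
arXiv:1910.02510.

\bibitem{SS} H. F. Smith, C. D. Sogge, Global Strichartz estimates for
nontrapping perturbations of the Laplacian, Comm. Partial Differential Equations
25 (2000), 2171--2183.

\bibitem{St} R. S. Strichartz, Analysis of the Laplacian on the complete
Riemannian manifold, J. Funct. Anal. 52 (1983), 48--79.

\bibitem{Ta} D. Tataru, Strichartz estimates in the hyperbolic space and global
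existence for the semilinear wave equation, Trans. Amer. Math. Soc. 353 (2001),
795--807.

\bibitem{Tr} H. Triebel, Theory of Function Spaces II, Birkh\"auser, Basel,
1992.

\bibitem{WY} Y. Wang, L. Yan, Local smoothing estimates for the wave equation on
hyperbolic spaces, arXiv:2612.07316.
\end{thebibliography}

\end{document}
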